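\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Green--Sanders theorem on sums and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green and Sanders proved that in any $r$-colouring of $\F_p$ a positive proportion of the quadruples $(x,y,x+y,xy)$ are monochromatic. We give a short proof using Ramsey's theorem for triangles, the Cauchy--Schwarz inequality and elementary Fourier analysis.
\end{abstract}

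\maketitle

\section{Introduction and notation}

Our subject begins with a question of Hindman \cite{hindman}.

\begin{question}\label{q1}
Does every finite colouring of $\mathbb{N}$ have a colour class containing a set $\{x,y,x+y,xy\}$?
\end{question}

In the prime field $\F_p$, the pattern with $y$ left out was handled by Shkredov \cite{shkredov}. Green and Sanders \cite[Theorem 1.2]{gs} then obtained all four terms, with a count of the right order.

\begin{theorem}[Green--Sanders]\label{main}
For each $r$ there is $c_r>0$ such that, for every prime $p$ and every $r$-colouring of $\F_p$, the elements $x$, $y$, $x+y$, $xy$ share a colour for at least $c_rp^2$ pairs $(x,y)\in\F_p^2$.
\end{theorem}

Their proof rests on a strong regularity lemma for quadratic phases and multiplicative characters, a counting lemma that needs Weil-type estimates, and a Ramsey theorem for compact groups. These are combined by induction on the number of colours.

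Much has happened since. Moreira \cite{moreira} found monochromatic sets $\{x,x+y,xy\}$ in $\mathbb{N}$. Bowen and Sabok \cite{bs} answered the analogue of Question \ref{q1} in $\mathbb{Q}$, using a consequence of the density Hales--Jewett theorem, and Alweiss \cite{alweiss} extended this to any number of variables using the polynomial van der Waerden theorem. A recent preprint of OpenAI \cite{openai} announces a positive answer in $\mathbb{N}$ itself, by way of the inverse theorem for the Gowers norms and nilpotent recurrence. These results yield monochromatic patterns in large prime fields, but as stated they do not give a positive proportion. Kousek \cite{kousek} has an elementary approach in finite fields, which for the four-term pattern is conditional.

Here we give a short, self-contained proof of Theorem \ref{main}. It uses no strong regularity lemma, no multiplicative characters and no theorem of van der Waerden or Szemer\'edi type. The only exponential sum estimate needed is that for quadratic Gauss sums.

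Two ideas are borrowed from the works above. The plan of first giving each sum the colour of one of its summands, and only then applying Ramsey's theorem to the products, is that of Alweiss \cite{alweiss}. The fact that the term $x+y$ is controlled by quadratic phases is due to Green and Sanders \cite[\S2]{gs}, and we reprove the form of it that we need. What we add is an extension lemma, Proposition \ref{extension}, which carries out the plan by a positivity argument.

We prove two Cauchy--Schwarz estimates in \S\ref{sec2}. In \S\ref{sec3} we state the extension lemma and deduce the theorem from it, and in \S\ref{sec4} we prove the lemma.

\medskip
\emph{Notation.} We write $\F=\F_p$ and $\F^*=\F\setminus\{0\}$. The pair $(0,0)$ proves Theorem \ref{main} for $p$ bounded in terms of $r$, so we may take $p$ to be large, and in particular odd. The symbol $\E$ denotes a uniform average, and $\langle f,g\rangle:=\E_{t\in\F}f(t)\overline{g(t)}$. A function is \emph{$1$-bounded} if its modulus is at most $1$. All constants implied by $O(\cdot)$ and $\ll$ are absolute.

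\section{Counting with quadratic phases}\label{sec2}

Let $\psi(t):=\exp(2\pi it/p)$. The \emph{quadratic phases}
\[
\phi_{\alpha,\beta}(t):=\psi(\alpha t^2+\beta t)\qquad(\alpha,\beta\in\F)
\]
form a group $Q$ under pointwise multiplication. The Gauss sum estimate states that
\begin{equation}\label{gauss}
|\E_{t\in\F}\phi(t)|\leq p^{-1/2}\quad\text{for all }\phi\in Q\setminus\{1\}.
\end{equation}
For $\phi=\phi_{\alpha,\beta}$ we put $\phi^\flat:=\phi_{0,2\alpha}\in Q$, so that
\begin{equation}\label{addition}
\phi(x+y)=\phi(x)\phi(y)\phi^\flat(xy).
\end{equation}

\medskip
\emph{Ratios.} A non-trivial phase evaluated at $b/a$ does not correlate with functions of $a$ and $b$ separately.

\begin{lemma}\label{ratio}
Suppose that $\phi\in Q\setminus\{1\}$ and that $u_1,u_2$ are $1$-bounded. Then
\[
|\E_{a,b\in\F^*}u_1(a)u_2(b)\phi(b/a)|\ll p^{-1/4}.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the square of the left-hand side is at most
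\[
2\,\E_{b\in\F}|\E_{a\in\F^*}u_1(a)\phi(b/a)|^2\leq 2\,\E_{a,a'\in\F^*}\big|\E_{b\in\F}\phi(b/a)\overline{\phi(b/a')}\big|.
\]
Unless $a'=\pm a$, the inner average is that of a non-trivial quadratic phase, and \eqref{gauss} applies.
\end{proof}

\emph{Sums of two ratios.} The second part of the next lemma is a variant of \cite[Proposition 2.4]{gs}.

\begin{lemma}\label{sums}
Suppose that $f:\F\to[-1,1]$.
\begin{enumerate}
\item[(i)] We have $\sum_{\phi\in Q}|\langle f,\phi\rangle|^4\leq 2$.
\item[(ii)] If $|\langle f,\phi\rangle|\leq\eps$ for all $\phi\in Q$, and $u_1,u_2,u_3$ are $1$-bounded, then
\[
\Big|\E_{a,b,w\in\F^*}u_1(a,b)u_2(a,w)u_3(b,w)f\Big(\frac ba+\frac wb\Big)\Big|\ll\eps^{1/4}+p^{-1/8}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\Gamma(h,k):=\E_{t\in\F}f(t)f(t+h)f(t+k)f(t+h+k),\qquad S(\alpha):=\sum_{\beta\in\F}|\langle f,\phi_{\alpha,\beta}\rangle|^4.
\]
Expand the fourth power and sum over $\beta$. Since $t^2-(t+h)^2-(t+k)^2+(t+h+k)^2=2hk$, we get $S(\alpha)=\E_{h,k\in\F}\Gamma(h,k)\psi(-2\alpha hk)$. Orthogonality in $\alpha$ now gives
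\begin{equation}\label{moments}
\sum_\alpha S(\alpha)=\frac1p\sum_{hk=0}\Gamma(h,k)\leq 2,\qquad
\sum_\alpha S(\alpha)^2=\frac1{p^3}\sum_{h_0k_0=h_1k_1}\Gamma(h_0,k_0)\Gamma(h_1,k_1).
\end{equation}
The first of these is (i).

Let $T$ be the average in (ii). Substitute $t=1/a$, and let $t$ and $w$ range over all of $\F$ by extending the $u_i$ by zero; this changes $T$ by a bounded factor. Apply Cauchy--Schwarz three times, each time discarding one of the $u_i$ and duplicating the variable on which it does not depend. The result is the usual box-norm inequality (see \cite{gowers})
\begin{equation}\label{box}
|T|^8\ll\E_{b_0,b_1\in\F^*}\,\E_{t_0,t_1,w_0,w_1\in\F}\prod_{i,j,l\in\{0,1\}}f(b_jt_i+w_l/b_j).
\end{equation}
Write $t_1=t_0+h$ and $w_1=w_0+k$. When $b_0\neq\pm b_1$, the linear map $(t_0,w_0)\mapsto(b_jt_0+w_0/b_j)_{j=0,1}$ is a bijection of $\F^2$. The right-hand side of \eqref{box} is therefore
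\[
\E_{b_0,b_1,h,k\in\F^*}\Gamma(b_0h,k/b_0)\Gamma(b_1h,k/b_1)+O(1/p).
\]
Here $(b_0h,k/b_0,b_1h,k/b_1)$ is uniformly distributed on the $(p-1)^3$ solutions of $h_0k_0=h_1k_1\neq0$. There are only $O(p^2)$ solutions of $h_0k_0=h_1k_1=0$, so by \eqref{moments} the last display equals $\sum_\alpha S(\alpha)^2+O(1/p)$. Finally, Parseval's identity gives $\sum_\beta|\langle f,\phi_{\alpha,\beta}\rangle|^2\leq1$. Thus $S(\alpha)\leq\eps^2$ for each $\alpha$, and $\sum_\alpha S(\alpha)^2\leq2\eps^2$ by (i).
\end{proof}

\section{Structure of the argument}\label{sec3}

Fix a colouring $c:\F\to\{1,\dots,r\}$. Call a tuple $z\in(\F^*)^n$ \emph{good} if
\[
c\Big(\frac{z_j}{z_i}+\frac{z_k}{z_j}\Big)=c\Big(\frac{z_j}{z_i}\Big)\quad\text{whenever }1\leq i<j<k\leq n.
\]
We deduce the theorem from the following statement, which is better suited to induction.

\begin{proposition}\label{good}
For each $n\geq2$ there is $\delta_n>0$, depending only on $n$ and $r$, such that the good tuples have density at least $\delta_n$ in $(\F^*)^n$, provided that $p$ is large enough in terms of $n$ and $r$.
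\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Ramsey's theorem there is $N$ such that every $r$-colouring of the edges of the complete graph on $\{1,\dots,N\}$ has a monochromatic triangle; one may take $N=3\,r!$ (see \cite{gg}). Given a good $z\in(\F^*)^N$, give the edge $ij$, where $i<j$, the colour $c(z_j/z_i)$. Let $i<j<k$ be a monochromatic triangle, and put
\[
x=z_j/z_i,\qquad y=z_k/z_j.
\]
Then $x$, $y$ and $xy=z_k/z_i$ have the same colour. Since $z$ is good, $x+y$ has that colour too.

For each fixed $i<j<k$, the pair $(z_j/z_i,z_k/z_j)$ is uniformly distributed on $(\F^*)^2$ as $z$ ranges over $(\F^*)^N$. Hence, if a proportion $\rho$ of the pairs in $(\F^*)^2$ give monochromatic quadruples, the union bound shows that $\binom N3\rho\geq\delta_N$. So there are at least $N^{-3}\delta_N(p-1)^2$ such pairs.
\end{proof}

\emph{Extension lemma.} Good tuples are built one coordinate at a time. The step is a density statement, with no reference to colourings.

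\begin{proposition}[Extension lemma]\label{extension}
Suppose that $n\geq2$, that $\delta\in(0,1]$, and that $p$ is large enough in terms of $n$ and $\delta$. Put $m=\binom n2$. Let $Z\subset(\F^*)^n$ have density at least $\delta$, and for $1\leq i<j\leq n$ let $A_{ij}\subset\F$ be a set containing $z_j/z_i$ for every $z\in Z$. Then the pairs $(z,w)$ with
\[
z\in Z\qquad\text{and}\qquad\frac{z_j}{z_i}+\frac w{z_j}\in A_{ij}\ \text{ for all }i<j
\]
have density at least $\frac12\delta^{2m}$ in $(\F^*)^n\times\F^*$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{good}]
Every pair is good, so we may take $\delta_2=1$. Suppose that the result holds for $n$. By the pigeonhole principle there is a set $Z$ of good $n$-tuples, of density at least $r^{-m}\delta_n$, on which each of the $m=\binom n2$ colours $c(z_j/z_i)$ is constant. Let $A_{ij}$ be the corresponding colour classes. Every pair $(z,w)$ supplied by the extension lemma is a good $(n+1)$-tuple, so we may take
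\begin{equation}\label{recursion}
\delta_{n+1}=\tfrac12(r^{-m}\delta_n)^{2m}.
\end{equation}
This completes the induction.
\end{proof}

\section{Proof of the extension lemma}\label{sec4}

We shall smooth the sets $A_{ij}$ with a kernel that is non-negative and also has non-negative coefficients. The construction is the familiar smoothing along a Bohr set, used for instance in \cite{green}, here applied to the parabola in $\F^2$.

\begin{lemma}\label{kernel}
Suppose that $\Sigma\subset Q$ and $\eps\in(0,1]$. Then there is $\kappa:Q\to[0,1]$ with $\kappa(1)=1$, with $\kappa\geq1-\eps$ on $\Sigma$, and with $\sum_\phi\kappa(\phi)\leq(8/\eps)^{|\Sigma|}$, such that
\begin{equation}\label{K}
K(s,t):=\sum_{\phi\in Q}\kappa(\phi)\phi(s)\overline{\phi(t)}\geq0\quad\text{for all }s,t\in\F.
\end{equation}
\end{lemma}

\begin{proof}
Cut the unit circle into at most $8/\eps$ arcs of length at most $\eps$. By the pigeonhole principle there is $B\subset\F^2$ with $|B|\geq(\eps/8)^{|\Sigma|}p^2$ such that, for each $\phi_{\alpha,\beta}\in\Sigma$, the numbers $\psi(\alpha b_1+\beta b_2)$ with $b\in B$ lie in a single arc. Put
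\[
\kappa(\phi_{\alpha,\beta}):=|\E_{b\in B}\psi(\alpha b_1+\beta b_2)|^2=\E_{b,b'\in B}\,\psi\big(\alpha(b_1-b_1')+\beta(b_2-b_2')\big).
\]
Clearly $0\leq\kappa\leq1=\kappa(1)$, and on $\Sigma$ we are averaging numbers within $\eps$ of $1$. By orthogonality, $K(s,t)$ is $p^2|B|^{-2}$ times the number of pairs $b,b'\in B$ with $b'-b=(s^2-t^2,s-t)$. So $K\geq0$, and $\sum_\phi\kappa(\phi)=K(0,0)=p^2/|B|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
The letters $e,e'$ range over the $m$ edges $ij$ with $1\leq i<j\leq n$. Averages in $z$ and $w$ are over $(\F^*)^n$ and $\F^*$ respectively. For $e=ij$ write
\[
f_e:=1_{A_e},\qquad x_e:=\frac{z_j}{z_i},\qquad s_e:=\frac{z_j}{z_i}+\frac w{z_j}.
\]
We regard $x=(x_e)_e$ and $s=(s_e)_e$ as points of $\F^m$, the first depending on $z$ and the second on $(z,w)$. The density to be bounded below is
\[
D:=\E_{z,w}1_Z(z)\prod_ef_e(s_e).
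\]

Let $\eps\in(0,1]$, to be chosen at the end in terms of $n$ and $\delta$. Let $\Sigma$ be the set of $\phi\in Q$ with $|\langle f_e,\phi\rangle|>\eps$ for some $e$. By Lemma \ref{sums}(i) we have $|\Sigma|\leq2m\eps^{-4}$. Take $\kappa$ and $K$ from Lemma \ref{kernel}, so that
\[
0\leq K\leq\sum_\phi\kappa(\phi)\leq M:=(8/\eps)^{2m\eps^{-4}}.
\]
We assume that $p$ is so large that
\begin{equation}\label{large}
M^mp^{-1/8}\leq\eps.
\end{equation}
Now define smoothed versions of $A_e$ and of $Z$ by
\[
g_e(a):=\E_{t\in\F}K(a,t)f_e(t)\quad(a\in\F),\qquad U(v):=\E_z1_Z(z)\prod_eK(v_e,x_e)\quad(v\in\F^m).
\]
These functions are non-negative. We make three claims.

\medskip
\noindent\textbf{Claim A:} We have $g_e\leq2$ for each $e$, and $D=\E_{z,w}1_Z(z)\prod_eg_e(s_e)+O(m2^m\eps^{1/4})$.

\smallskip
\noindent\textbf{Claim B:} For every $e$ and every $v\in\F^m$ we have $U(v)\leq g_e(v_e)+O(\eps)$.

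\smallskip
\noindent\textbf{Claim C:} We have $\E_{z,w}1_Z(z)U(s)\geq\delta^2-O(\eps)$.

\medskip
Let us first see that they suffice. Multiplying the $m$ inequalities of Claim B and using $g_e\leq2$ gives $\prod_eg_e(v_e)\geq U(v)^m-2^{O(m)}\eps$. By Jensen's inequality and Claim C,
\[
\E_{z,w}1_Z(z)U(s)^m\geq\big(\E_{z,w}1_Z(z)U(s)\big)^m\geq\delta^{2m}-O(m\eps).
\]
With Claim A this yields $D\geq\delta^{2m}-C^m\eps^{1/4}$ for an absolute constant $C\geq1$. The choice $\eps:=(\delta^2/(2C))^{4m}$ then gives $D\geq\frac12\delta^{2m}$, as required.

\medskip
\emph{Proof of Claim A.} By \eqref{gauss} and \eqref{large} we have $g_e(a)\leq\E_{t\in\F}K(a,t)\leq1+Mp^{-1/2}\leq2$. Since $g_e=\sum_\phi\kappa(\phi)\langle f_e,\phi\rangle\phi$, the same two facts give
\[
|\langle f_e-g_e,\phi\rangle|\leq(1-\kappa(\phi))|\langle f_e,\phi\rangle|+Mp^{-1/2}\leq2\eps\quad\text{for all }\phi\in Q.
\]
Here we used that $1-\kappa(\phi)\leq\eps$ if $\phi\in\Sigma$, and $|\langle f_e,\phi\rangle|\leq\eps$ otherwise. Thus Lemma \ref{sums}(ii) applies to $\frac12(f_e-g_e)$.

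In the definition of $D$, replace $f_e$ by $g_e$ one edge at a time. To bound the change at $e=ij$, fix all coordinates of $z$ except $z_i$ and $z_j$. Then $1_Z(z)$ is a function of $(z_i,z_j)$, and each $s_{e'}$ with $e'\neq e$ is a function either of $(z_i,w)$ or of $(z_j,w)$. By Lemma \ref{sums}(ii) with $(a,b)=(z_i,z_j)$, and \eqref{large}, the change is $O(2^m\eps^{1/4})$.

\medskip
\emph{Proof of Claim B.} The hypothesis on $A_e$ says that $1_Z(z)\leq f_e(x_e)$. As $K\geq0$, it follows that
\[
U(v)\leq\E_zf_e(x_e)K(v_e,x_e)\prod_{e'\neq e}K(v_{e'},x_{e'}).
\]
Expand the kernels with $e'\neq e$ using \eqref{K}. We obtain a linear combination, with coefficients of total modulus at most $M^{m-1}$, of the averages
\[
\E_zf_e(x_e)K(v_e,x_e)\prod_{e'\neq e}\overline{\phi_{e'}(x_{e'})}\qquad(\phi_{e'}\in Q).
\]
The average in which every $\phi_{e'}$ is trivial has coefficient $1$. Since $x_e$ is uniform on $\F^*$, it is at most $\frac p{p-1}g_e(v_e)=g_e(v_e)+O(\eps)$. In any other average, choose $e'=ij$ with $\phi_{e'}\neq1$ and fix all coordinates except $z_i$ and $z_j$. Every factor other than $\overline{\phi_{e'}(z_j/z_i)}$ involves at most one of these two variables, so the average is $O(Mp^{-1/4})$ by Lemma \ref{ratio}. These terms contribute $O(M^mp^{-1/4})=O(\eps)$ in all.

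\medskip
\emph{Proof of Claim C.} For $\Phi=(\phi_e)_e\in Q^m$ write
\[
\Phi(v):=\prod_e\phi_e(v_e),\qquad\kappa(\Phi):=\prod_e\kappa(\phi_e),\qquad\lambda(\Phi):=\E_z1_Z(z)\Phi(x).
\]
By \eqref{K} we have $U(v)=\sum_\Phi\kappa(\Phi)\overline{\lambda(\Phi)}\Phi(v)$, and so
\begin{equation}\label{expand}
\E_{z,w}1_Z(z)U(s)=\sum_\Phi\kappa(\Phi)\overline{\lambda(\Phi)}\;\E_{z,w}1_Z(z)\Phi(s).
\end{equation}
The two summands of $s_{ij}$ have product $w/z_i$, so \eqref{addition} gives
\[
\phi_{ij}(s_{ij})=\phi_{ij}(x_{ij})\,\phi_{ij}(w/z_j)\,\phi_{ij}^\flat(w/z_i).
\]
Multiplying over all edges, we get
\[
\Phi(s)=\Phi(x)\prod_{j=1}^n\theta_j(w/z_j),\qquad\text{where }\ \theta_j:=\prod_{i<j}\phi_{ij}\prod_{k>j}\phi_{jk}^\flat\in Q.
\]
The phases $\theta_j$ depend only on $\Phi$. Call $\Phi$ \emph{invariant} if they are all trivial. In that case $\E_{z,w}1_Z(z)\Phi(s)=\lambda(\Phi)$. If instead some $\theta_j\neq1$, fix all coordinates of $z$ except $z_j$. Then $1_Z(z)\Phi(x)$ is a function of $z_j$ alone and $\prod_{l\neq j}\theta_l(w/z_l)$ is a function of $w$ alone, so Lemma \ref{ratio} gives $\E_{z,w}1_Z(z)\Phi(s)=O(p^{-1/4})$. Hence \eqref{expand} equals
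\[
\sum_{\Phi\text{ invariant}}\kappa(\Phi)|\lambda(\Phi)|^2+O(M^mp^{-1/4}).
\]
Every term of the sum is non-negative, and the term $\Phi=(1,\dots,1)$ is at least $\delta^2$. The error is $O(\eps)$ by \eqref{large}. This proves Claim C, and with it the extension lemma and Theorem \ref{main}.
\end{proof}

\emph{Remark.} The argument gives explicit bounds. Let $r\geq2$ and $N=3\,r!$. The recursion \eqref{recursion} gives $\log(1/\delta_N)\leq N^{O(N)}$, and \eqref{large} holds once $\log p\geq(2/\delta)^{C'm}$ for a suitable absolute constant $C'$. It follows that in Theorem \ref{main} one may take $1/c_r\leq\exp\exp\exp(r^{O(r)})$.

\medskip
\emph{Remark.} The proof applies unchanged to any finite field of odd order $q$, with $q$ in place of $p$ and with $\psi$ any non-trivial additive character.

\begin{thebibliography}{99}

\bibitem{alweiss} R.~Alweiss, \emph{Monochromatic sums and products over $\mathbb{Q}$}, arXiv:2307.08901.

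\bibitem{bs} M.~Bowen and M.~Sabok, \emph{Monochromatic products and sums in the rationals}, Forum Math. Pi \textbf{12} (2024), e17.

\bibitem{gowers} W.~T.~Gowers, \emph{Quasirandomness, counting and regularity for 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 143--184.

\bibitem{green} B.~Green, \emph{Roth's theorem in the primes}, Ann. of Math. \textbf{161} (2005), 1609--1636.

\bibitem{gs} B.~Green and T.~Sanders, \emph{Monochromatic sums and products}, Discrete Anal. 2016:5; arXiv:1510.08733.

\bibitem{gg} R.~E.~Greenwood and A.~M.~Gleason, \emph{Combinatorial relations and chromatic graphs}, Canad. J. Math. \textbf{7} (1955), 1--7.

\bibitem{hindman} N.~Hindman, \emph{Partitions and sums and products of integers}, Trans. Amer. Math. Soc. \textbf{247} (1979), 227--245.

\bibitem{kousek} I.~Kousek, \emph{Revisiting sums and products in countable and finite fields}, arXiv:2407.03304.

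\bibitem{moreira} J.~Moreira, \emph{Monochromatic sums and products in $\mathbb{N}$}, Ann. of Math. \textbf{185} (2017), 1069--1090.

\bibitem{openai} OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{shkredov} I.~D.~Shkredov, \emph{On monochromatic solutions of some nonlinear equations in $\mathbb{Z}/p\mathbb{Z}$}, Math. Notes \textbf{88} (2010), 603--611.

\end{thebibliography}

\end{document}
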